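\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
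\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title[Potential density via two primes]
{Potential density under int-amplified endomorphisms via reduction at two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37P55, 14G05, 12E25}
\keywords{Potential density, Int-amplified endomorphism, Zariski dense orbit, Hilbert irreducibility}

\begin{document}

\begin{abstract}
Jia, Shibata and Zhang proved that rational points are potentially dense on a $\bQ$-factorial klt projective variety of dimension at most three over a number field, provided that it has an int-amplified endomorphism.
We give a short proof, which works in every dimension and for arbitrary singularities, and produces a Zariski dense orbit.
It uses Hilbert's irreducibility theorem and a fixed closed point modulo each of two primes.
It needs no minimal model program, no earlier case of the Zariski dense orbit conjecture, and no $p$-adic interpolation.
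\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intr}

Let $X$ be a projective variety over a number field $K$.
An endomorphism of $X$ makes new rational points out of old ones, so one expects a sufficiently expanding endomorphism to force the following property (cf.~\cite{Has03} for background).

\begin{definition}
We say that $X$ satisfies \textit{potential density} when $X(L)$ is Zariski dense in $X_L$ for some number field $L\supseteq K$.
\end{definition}

Jia, Shibata and Zhang made this expectation precise for int-amplified endomorphisms, whose definition is recalled in \ref{notation}\ref{n:int_amp}.

\begin{conjecture}[{\cite[Conjecture 1.2]{JSZ21}}]\label{Conj:PD}
Potential density holds for every projective variety over $K$ which has an int-amplified endomorphism.
\end{conjecture}

Their main theorem \cite[Theorem 1.7]{JSZ21} confirms Conjecture~\ref{Conj:PD} for normal varieties of dimension $\leq 3$ with $\bQ$-factorial klt singularities.
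Its proof treats separately the rationally connected varieties, the non-uniruled ones, and those in between.
It relies on the equivariant minimal model program \cite{MZ20}, the structure theorem for the non-uniruled case \cite{Men20}, the density of periodic points \cite{Fak03}, and the Zariski dense orbit conjecture for surfaces \cite{Xie19,JXZ23} and for abelian varieties \cite{GS17}.

In this paper, we prove their theorem without any division into cases.
The arithmetic part of the argument applies to every finite surjective endomorphism.

\begin{proposition}\label{p:full}
Let $f\colon X\to X$ be a finite surjective endomorphism of a projective variety over $K$.
Then there are an iterate $g=f^N$ with $N\geq 1$ and a closed point $x\in X$ such that the closure $Z$ of the $g$-orbit of $x$ is irreducible, $g(Z)=Z$, and $\deg(g|_Z)\geq\deg g$.
\end{proposition}

An int-amplified endomorphism has strictly smaller degree on each proper invariant subvariety (cf.~Lemma~\ref{l:degree}).
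So $Z=X$ in that case, and we obtain:

\begin{theorem}\label{t:main}
Let $f\colon X\to X$ be an int-amplified endomorphism of a projective variety over $K$.
Then there are a finite extension $L$ of $K$ and a point of $X(L)$ whose $f$-orbit is Zariski dense in $X_L$.
In particular, $X$ satisfies potential density.
\end{theorem}

Theorem~\ref{t:main} contains \cite[Theorem 1.7]{JSZ21}, and indeed all of Conjecture~\ref{Conj:PD}.
For polarised $f$, it is the number field case of S.-W.~Zhang's conjecture on dense orbits (cf.~\cite[Conjecture 4.1.6]{Zha06}).

Beyond textbook algebraic geometry, we quote two results: Hilbert's irreducibility theorem, and a theorem of Hrushovski over finite fields (Theorems~\ref{t:hilbert} and~\ref{t:hru}).
The latter is deep, but it already enters \cite{JSZ21} through \cite{Fak03}.

\begin{remark}\label{r:credit}
The proof is related to earlier work as follows.
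\begin{enumerate}[leftmargin=2em, ref=(\arabic*)]
	\item The closest argument is that of \cite[Proposition 3.7]{HK26}, which finds orbit closures of full degree for rational self-maps.
	There one selects a point whose preimages form a single Galois orbit, and shows by comparing tangent spaces that it is a smooth point of its orbit closure.
	Our choice of fibre in Lemma~\ref{l:point}, and Steps 2 and 3 in the proof of Proposition~\ref{p:full}, follow the same pattern and are not new.
	Combined with Meng's inequality in \ref{r:meng} below, that method also leads to Theorem~\ref{t:main}.
	\item In \cite{HK26}, the orbit closure is controlled by Poonen's $p$-adic interpolation of iterates \cite{Poo14} on an invariant analytic disc.
	Our simplification is to replace this analytic step by Lemma~\ref{l:return}, a direct consequence of Krull's intersection theorem, applied at two primes.
	Comparing two primes is a classical way of bounding the period of a periodic point (cf.~\cite{MS94}); we apply it to the generic points of an orbit closure.
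	\item The use of Hrushovski's theorem to find a periodic point modulo a prime, away from the ramification, is due to Amerik \cite[Corollary 2]{Ame11} (cf.~also \cite[Proposition 5.5]{Fak03}).
	\item \label{r:meng} Lemma~\ref{l:degree} is essentially Meng's \cite[Lemmas 3.10 and 3.11]{Men20}.
	We include a direct proof.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{s:preliminary}

\begin{setup}\label{notation}
\textbf{Notation and Terminology}

\begin{enumerate}[leftmargin=2em, ref=(\arabic*)]
	\item Throughout, $K$ is a number field and $\cO_K$ is its ring of integers.
	Varieties are separated, of finite type and geometrically integral.
	Morphisms and divisors on a variety over $K$ are taken over $K$.
	This costs nothing in Theorem~\ref{t:main}, where $K$ may be replaced by a finite extension.
	\item Points are points of the underlying scheme, and $\kappa(\xi)$ is the residue field of $\xi$.
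	A point $\xi$ \textit{specialises} to $a$ if $a\in\overline{\{\xi\}}$.
	Such points $\xi$ correspond to the prime ideals of the local ring at $a$, and they lie in every open neighbourhood of $a$.
	\item Closed subsets carry the reduced structure.
	An irreducible closed subset need not be geometrically irreducible.
	Intersection numbers are computed over $K$.
	\item The \textit{$g$-orbit} of a point $x$ is $O_g(x)\coloneqq\{g^k(x)\mid k\geq 0\}$.
	\item \label{n:int_amp}
	A surjective endomorphism $f$ of a projective variety is \textit{int-amplified} if both $H$ and $f^*H-H$ are ample for some Cartier divisor $H$.
	Then $f^*H$ is ample, so $f$ is finite.
	Each iterate $f^N$ is int-amplified too, since $(f^N)^*H-H=\sum_{j=0}^{N-1}(f^j)^*(f^*H-H)$.
\end{enumerate}
\end{setup}

Here are the two results that we quote.

\begin{theorem}[{Hilbert; cf.~\cite[\S\S 3.3--3.4]{Ser08}}]\label{t:hilbert}
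Let $W$ be a variety of dimension $n\geq 1$ over $K$ and $\rho\colon W\to\bA^n_K$ a dominant morphism.
Then for every integer $M\geq 1$ there is some $t\in(M\cO_K)^n$ such that the scheme-theoretic fibre $\rho^{-1}(t)$ is the spectrum of a field.
\end{theorem}

Over a dense open subset of $\bA^n_K$, the variety $W$ is given by one monic irreducible polynomial in one further variable.
So the case $M=1$ is the usual statement that such a polynomial has Zariski densely many irreducible specialisations in $\cO_K^n$.
The general case is this one applied to $\rho/M$.

\begin{theorem}[{Hrushovski \cite{Hru04}; cf.~\cite[Corollary 0.3]{Var18}}]\label{t:hru}
Let $V$ be a geometrically irreducible scheme of finite type over $\bF_q$ and $f\colon V\to V$ a dominant $\bF_q$-morphism.
Then the closed points $a\in V$ with $f(a)=a$ are Zariski dense in $V$.
\end{theorem}

The statement in \cite{Var18} is that the points $\alpha\in V(\overline{\bF}_q)$ satisfying $f(\alpha)=\Fr_q^j(\alpha)$ for some $j$ are dense, where $\Fr_q$ is the Frobenius morphism.
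Since $\alpha$ and $\Fr_q^j(\alpha)$ lie over the same closed point of $V$, that closed point is fixed by $f$.

\section{Reduction at two primes: Proof of Proposition~\ref{p:full}}\label{s:two}

\begin{lemma}\label{l:return}
Let $g$ be an endomorphism of a noetherian scheme $\cX$, and $a$ a fixed point of residue characteristic $p>0$, with local ring $(A,\fm)$.
Assume that $g$ induces the identity on $A/\fm^2$.
Let $\xi\in\cX$ specialise to $a$.
If a closed subset $Y\subseteq\cX$ contains $g^{p^s}(\xi)$ for infinitely many $s$, then $\xi\in Y$.
\end{lemma}

\begin{proof}
The map $\sigma\coloneqq g^*\colon A\to A$ is the identity on $A/\fm$ and on $\fm/\fm^2$, and hence on every $\fm^j/\fm^{j+1}$.
Fix $j\geq 1$.
Both $(\sigma-1)^j$ and $p^j$ annihilate $A/\fm^j$.
Therefore
\[
	\sigma^{p^s}=1+\sum_{0<i<j}\binom{p^s}{i}(\sigma-1)^i=1
	\quad\text{on } A/\fm^j
\]
for all $s\gg 0$, as these finitely many binomial coefficients are then divisible by $p^j$.

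Let $I\subseteq A$ be the ideal of $Y$ and $\fq\subseteq A$ the prime ideal of $\xi$.
By assumption, $\sigma^{p^s}(I)\subseteq\fq$ for infinitely many $s$.
Thus $I\subseteq\fq+\fm^j$ for every $j$.
Krull's intersection theorem for $A/\fq$ gives $I\subseteq\fq$.
\end{proof}

Next, we choose the point.

\begin{lemma}\label{l:point}
Let $f\colon X\to X$ be a finite surjective endomorphism of a projective variety of dimension $n\geq 1$ over $K$.
Then there are an iterate $g=f^N$ with $N\geq 1$, a closed point $x\in X$, and prime numbers $p_1\neq p_2$ with the following properties.
\begin{enumerate}[leftmargin=2em, ref=(\arabic*)]
	\item \label{i:inert}
	The fibre $g^{-1}(x)$ is a single point $y$, and $[\kappa(y):\kappa(x)]\geq\deg g$.
	\item \label{i:etale}
	Every iterate of $g$ is {\'e}tale at $x$.
	\item \label{i:return}
	Let $p\in\{p_1,p_2\}$, and let $\xi\in X$ specialise to $x$.
	If a closed subset of $X$ contains $g^{p^s}(\xi)$ for infinitely many $s$, then it contains $\xi$.
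\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth dense affine open subset $U\subseteq X$ on which $f$ is {\'e}tale.
We spread out over a ring $R$ obtained from $\cO_K$ by inverting a suitable integer (cf.~\cite[\S 3.2]{Poo17}).
This gives an $R$-scheme $\cX$ of finite type with geometrically irreducible fibres, an $R$-morphism $f\colon\cX\to\cX$, and an affine open subset $\cU\subseteq\cX$, extending $X$, $f$ and $U$.
We may assume that $\cU\to\Spec R$ is surjective and smooth of relative dimension $n$, and that $f$ is {\'e}tale on $\cU$.

Fix maximal ideals $\fp_1,\fp_2$ of $R$ with residue characteristics $p_1\neq p_2$.
On the fibre $\cX_{\fp_i}$, the map $f$ is dominant, being {\'e}tale on $\cU_{\fp_i}$.
By Theorem~\ref{t:hru}, it fixes a closed point $a_i\in\cU_{\fp_i}$.
Let $(A_i,\fm_i)$ be the local ring of $\cX$ at $a_i$.
Then $f^*$ is bijective on the finite field $A_i/\fm_i$, and $f^*\fm_i$ generates $\fm_i$.
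So $f^*$ is surjective on the finite ring $A_i/\fm_i^2$, and is thus an automorphism of finite order.
Choose $g=f^N$ inducing the identity on $A_i/\fm_i^2$ for $i=1,2$.

By the Chinese remainder theorem, there are $n$ regular functions on $\cU$ which restrict to a regular system of parameters of $\cU_{\fp_i}$ at $a_i$ for both $i$.
They define a morphism $\pi\colon\cU\to\bA^n_R$ which is {\'e}tale at $a_i$ and sends $a_i$ to the origin of the fibre over $\fp_i$.
In particular, $\pi|_U\colon U\to\bA^n_K$ is dominant.
Apply Theorem~\ref{t:hilbert} to
\[
	\rho\coloneqq\pi\circ g\colon g^{-1}(U)\longrightarrow\bA^n_K .
\]
We get $t\in(p_1p_2\cO_K)^n$ with $\rho^{-1}(t)=\Spec\kappa(y)$ for a closed point $y\in X$.
Set $x\coloneqq g(y)$.
The fibre $g^{-1}(x)$ is a non-empty closed subscheme of $\rho^{-1}(t)$, so it equals $\Spec\kappa(y)$.
Hence $\kappa(y)=g_*\cO_X\otimes\kappa(x)$, and its dimension over $\kappa(x)$ is at least the generic rank $\deg g$ of $g_*\cO_X$.
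This proves \ref{i:inert}.

Since $t\equiv 0 \pmod{\fp_i}$, the point $t$ specialises to $\pi(a_i)$.
As $\pi$ is flat at $a_i$, some point of $\pi^{-1}(t)$ specialises to $a_i$ by going-down.
But $\pi^{-1}(t)=g(\rho^{-1}(t))=\{x\}$ as a set, because $g\colon X\to X$ is surjective.
So $x$ specialises to both $a_1$ and $a_2$.
Now \ref{i:etale} holds because every iterate of $f$ is {\'e}tale at the fixed point $a_1$ and the {\'e}tale locus is open.
Finally, \ref{i:return} is Lemma~\ref{l:return} at $a_1$ and at $a_2$, applied to the closure in $\cX$ of the given subset.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:full}]
We may assume $\dim X\geq 1$.
Take $g,x,y,p_1,p_2$ from Lemma~\ref{l:point}, and let $Z$ be the closure of $O_g(x)$ in $X$.

\smallskip
\textit{Step 1: $g(Z)=Z$, and $Z$ is irreducible.}
The closed set $g(Z)\subseteq Z$ contains $g^k(x)$ for all $k\geq 1$, and hence contains $x$ by Lemma~\ref{l:point}\ref{i:return}.
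So $g(Z)=Z$, and $g$ permutes the finitely many generic points of $Z$.
Let $\eta$ be one of them which specialises to $x$, and let $p\in\{p_1,p_2\}$.
The sequence $(g^{p^s}(\eta))_s$ takes some value $\eta'$ infinitely often.
By Lemma~\ref{l:point}\ref{i:return} again, $\eta\in\overline{\{\eta'\}}$, which forces $\eta'=\eta$.
Thus the period of $\eta$ divides both a power of $p_1$ and a power of $p_2$, that is, $g(\eta)=\eta$.
Then $\overline{\{\eta\}}$ contains $O_g(x)$, so it equals $Z$.

\smallskip
\textit{Step 2: $Z$ is regular at $x$.}
Put $r\coloneqq\dim Z$.
The orbit being dense in $Z$, some $g^k(x)$ is a regular point of $Z$.
By Lemma~\ref{l:point}\ref{i:etale}, the map $g^k|_Z\colon Z\to Z$ is unramified at $x$.
So the maximal ideal of $\cO_{Z,x}$ is generated by that of $\cO_{Z,g^k(x)}$, and hence by $r$ elements.
Since $x$ is a closed point, $\dim\cO_{Z,x}=r$, and the assertion follows.

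\smallskip
\textit{Step 3: $\deg(g|_Z)\geq\deg g$.}
The point $x$ has a preimage in $Z$ by Step 1, so $y\in Z$.
Thus $\kappa(y)$ is a quotient of the domain $B\coloneqq((g|_Z)_*\cO_Z)_x$, which is finite over $\cO_{Z,x}$.
Lift a primitive element of $\kappa(y)/\kappa(x)$ to $b\in B$.
The minimal polynomial of $b$ over $\Frac\cO_{Z,x}$ has degree at most $\deg(g|_Z)$.
Its coefficients lie in $\cO_{Z,x}$, as this ring is normal by Step 2.
Reducing the polynomial modulo the maximal ideal and using Lemma~\ref{l:point}\ref{i:inert}, we get
\[
	\deg(g|_Z)\geq[\kappa(y):\kappa(x)]\geq\deg g. \qedhere
\]
\end{proof}

\section{Degrees on invariant subvarieties: Proof of Theorem~\ref{t:main}}\label{s:main}

\begin{lemma}[{cf.~\cite[Lemma 3.11]{Men20}}]\label{l:degree}
Let $g\colon X\to X$ be an int-amplified endomorphism of a projective variety over $K$, and $Z\subsetneq X$ an irreducible closed subset with $g(Z)=Z$.
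Then $\deg(g|_Z)<\deg g$.
\end{lemma}

\begin{proof}
Write $n=\dim X$, $r=\dim Z<n$, $d=\deg g$ and $e=\deg(g|_Z)$.
Let $H$ be an ample Cartier divisor with $g^*H-H$ ample, and take $m\geq 1$ such that $\cI_Z(mH)$ is globally generated.

We construct irreducible closed subsets $X=X_n\supset X_{n-1}\supset\dots\supset X_r=Z$ with $\dim X_j=j$.
Given $X_j$ with $j>r$, pick a section of $\cI_Z(mH)$ which does not vanish identically on $X_j$.
Among the components of its zero locus in $X_j$, let $X_{j-1}$ be one containing $Z$.
For every ample divisor $D$ we have $(D^r\cdot H^{j-1-r}\cdot X_{j-1})\leq m\,(D^r\cdot H^{j-r}\cdot X_j)$, and hence
\begin{equation}\label{eq:cut}
	(D^r\cdot Z)\leq m^{n-r}(D^r\cdot H^{n-r}).
\end{equation}

Since ampleness is an open condition, $g^*H-cH$ is ample for some rational number $c>1$.
The divisors $H_k\coloneqq(g^k)^*H$ are ample, and by induction so are $H_k-c^kH$ for $k\geq 1$.
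The projection formula and \eqref{eq:cut} now give
\[
	e^k(H^r\cdot Z)=(H_k^r\cdot Z)
	\leq m^{n-r}(H_k^r\cdot H^{n-r})
	\leq\frac{m^{n-r}}{c^{k(n-r)}}(H_k^n)
	=\frac{m^{n-r}d^k}{c^{k(n-r)}}(H^n).
\]
Here $(H^r\cdot Z)>0$.
Taking $k$-th roots and letting $k\to\infty$, we find $e\leq d/c^{n-r}<d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \ref{notation}\ref{n:int_amp}, the map $f$ is finite and its iterates are int-amplified.
Take $g$, $x$ and $Z$ as in Proposition~\ref{p:full}.
Lemma~\ref{l:degree} forces $Z=X$.

Let $L\coloneqq\kappa(x)$, and let $P\in X(L)$ be the point defined by $x$.
The finite morphism $X_L\to X$ maps the closure of $O_f(P)$ onto a closed set containing $O_g(x)$, that is, onto $X$.
So this closure has dimension $\dim X$, and it equals $X_L$ because $X_L$ is irreducible.
As $O_f(P)\subseteq X(L)$, the variety $X$ satisfies potential density.
\end{proof}

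\end{document}
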